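\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newtheorem{innerhighlight}{}
\newenvironment{highlight}[1]
  {\renewcommand\theinnerhighlight{#1}\innerhighlight}
  {\endinnerhighlight}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\scred}{\leq_{\text{\upshape sc}}}
\newcommand{\socred}{\leq_{\text{\upshape soc}}}
\newcommand{\nsocred}{\nleq_{\text{\upshape soc}}}
\newcommand{\Op}{\mathcal{O}}

\begin{document}

\title[Ramsey's theorem for singletons without tree labeling]{Ramsey's theorem for singletons\\ without tree labeling}
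\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov, Patey, Solomon, and Westrick proved that for $k>\ell$ there is a $k$-coloring $c$ of $\omega$ such that each stable $\ell$-coloring of pairs, however complicated, has an infinite homogeneous set from which no infinite homogeneous set for $c$ can be computed. We give a short, self-contained proof. The coloring $c$ cycles through its colors along a partition of $\omega$ into intervals, which is supplied by the open Ramsey theorem, and the homogeneous set is built by finite extensions. No models of set theory, generic colorings, or labeled trees are needed. The same argument gives the optimal number of colors that appear on every infinite set enumerable from the homogeneous set.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of a separation between two forms of Ramsey's theorem, and we start with their statements. Write $[\omega]^2$ for the set of pairs $x<y$ of natural numbers, and identify $k\geq 1$ with $\{0,\ldots,k-1\}$. A set is \emph{homogeneous} for $c:\omega\to k$ if $c$ is constant on it, and for $d:[\omega]^2\to\ell$ if $d$ is constant on its pairs. The coloring $d$ is \emph{stable} if $\lim_y d(x,y)$ exists for each $x$.

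\begin{highlight}{Ramsey's theorem for singletons ($\RT^1_k$)}
Each $c:\omega\to k$ has an infinite homogeneous set.
\end{highlight}

\begin{highlight}{Stable Ramsey's theorem for pairs ($\SRT^2_\ell$)}
Each stable $d:[\omega]^2\to\ell$ has an infinite homogeneous set.
\end{highlight}

\noindent When $\ell$ is allowed to vary, the second statement is denoted $\SRT^2_{<\infty}$. A third principle appears in a corollary.

\begin{highlight}{Cohesive principle ($\COH$)}
Each sequence $X_0,X_1,\ldots$ of subsets of $\omega$ has an infinite \emph{cohesive} set, that is, an infinite $Y$ such that for each $n$, one of $Y\cap X_n$ and $Y\setminus X_n$ is finite.
\end{highlight}

\subsection{Strong reductions}

We regard these statements as problems, whose instances are the given colorings or sequences and whose solutions are the sets asserted to exist. Following Monin and Patey~\cite{MP}, write $\mathsf{P}\socred\mathsf{Q}$ if for each instance $X$ of $\mathsf{P}$ there is an instance of $\mathsf{Q}$ all of whose solutions compute solutions to $X$. If the instance of $\mathsf{Q}$ can always be taken computable from $X$, then $\mathsf{P}$ is \emph{strongly computably reducible} to $\mathsf{Q}$, written $\mathsf{P}\scred\mathsf{Q}$.

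Hirschfeldt and Jockusch~\cite[Theorem 3.9]{HJ} and Patey~\cite{Patey} showed that $\RT^1_k\nsocred\RT^1_\ell$ for $k>\ell$, and the former asked whether $\RT^1_k\scred\SRT^2_\ell$ can hold for such $k$ and $\ell$. The following theorem shows that it cannot.

\begin{theorem}[Dzhafarov, Patey, Solomon, and Westrick~\cite{DPSW}]\label{thm:dpsw}
Let $k>\ell$. There is a $c:\omega\to k$ such that every stable $d:[\omega]^2\to\ell$, whether or not it is computable from $c$, has an infinite homogeneous set that computes no infinite homogeneous set for $c$.
\end{theorem}

The only earlier proof we know of is the one in~\cite{DPSW}. There, $c$ is Cohen generic over a countable transitive model of $\ZFC$, a density argument selects a color of $d$, and the homogeneous set is Mathias generic over a second model. The diagonalization uses the tree labeling method of Dzhafarov~\cite{Dzh} (see also Nichols~\cite{Nichols}). Well-founded trees are labeled by transfinite recursion and then pruned, and three cases are treated, one of them by $\Pi^1_1$ absoluteness.

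\subsection{Main theorems}

We dispense with all of this apparatus, and obtain at no extra cost a quantitative form of the theorem.

\begin{theorem}\label{thm:main}
For each $k\geq 1$ there is a $c:\omega\to k$ with the following property. Every stable $d:[\omega]^2\to\ell$, for any $\ell\geq 1$, has an infinite homogeneous set $H$ such that $c$ takes at least $k/\ell$ values on every infinite set that is c.e.\ in $H$.
\end{theorem}

\noindent If $k>\ell$ then $k/\ell>1$, so no infinite set computable from $H$ is homogeneous for $c$. This is Theorem~\ref{thm:dpsw}. The bound is optimal: if $H$ is an infinite homogeneous set for the stable coloring $d(x,y)=c(x)\bmod\ell$, then $c$ takes at most $\lceil k/\ell\rceil$ values on $H$ itself. The consequences drawn in~\cite{DPSW} follow as they do there.

\begin{corollary}[\cite{DPSW}]
We have $\RT^1_k\nsocred\SRT^2_\ell$ for $k>\ell$, and $\COH\nsocred\SRT^2_{<\infty}$. Hence the corresponding strong computable reductions fail too.
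\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:dpsw}. For the second, let $c_k$ be the $k$-coloring of Theorem~\ref{thm:main}, and list all color classes of all the $c_k$ in one sequence. An infinite cohesive set for this sequence differs finitely from a homogeneous set for $c_k$, for each $k$. Given a stable $\ell$-coloring, apply the theorem with $k=\ell+1$.
\end{proof}

The idea of the proof is to apply the open Ramsey theorem to the question of whether an oracle enumerates a number in an interval $[u,v)$, with the \emph{endpoints $u$ and $v$ included among the numbers being homogenized}. The answer then does not depend on where the interval lies or on how wide it is. Wide intervals detect that an enumerated set is infinite, and narrow ones, on which $c$ is constant, put into it a number of whichever color we choose.

Several ingredients come from earlier work. The pigeonhole step that matches several colors of $c$ with one color of $d$ is taken from~\cite{DPSW}, and our good sets are the finite parts of the conditions used there. Ramsey theorems for infinite sets have been used to control oracles since Soare~\cite{Soare} and Solovay~\cite{Solovay}, and Monin and Patey~\cite{MP} applied them to $\socred$. Coloring successive intervals in rotation is a standard way to split sets; see Blass~\cite{Blass}. The closest argument we know is that of Goto~\cite[Sections 2 and 3.3]{Goto}, which reproves a theorem of Mildenberger on Borel--Tukey morphisms. Goto uses the Galvin--Prikry theorem to make a Borel map continuous, trims its outputs, confines them to finite blocks attached to the points of the input, and then alternates between two color classes. That argument concerns a single total map and colorings of singletons. Here the three normalization steps are replaced by the device of homogenizing the endpoints, which treats all functionals at once.

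In Section~\ref{sec:outline} we state the one lemma we need, Lemma~\ref{lem:key}, and derive Theorem~\ref{thm:main} from it. Section~\ref{sec:proof} proves the lemma, and includes the classical proof of the open Ramsey theorem, so that no outside result is assumed. We write $W^X_e$ for the $e$th set c.e.\ in $X$, and $[X]^\omega$ for the collection of infinite subsets of $X$. For a finite set $E$, we let $X/E$ be the set of $x\in X$ that exceed every element of $E$. In particular, $X/\emptyset=X$.

\section{The coloring and outline of proof}\label{sec:outline}

The lemma says that whether $W^H_e$ meets an interval around an element of $H$ depends only on the part of $H$ before that element.

\begin{lemma}\label{lem:key}
There is an infinite set $Z$, and for each $e$ a collection of finite sets of size greater than $e$, called \emph{$e$-active}, with the following property. If $H=\{h_0<h_1<\cdots\}\subseteq Z$, $t>e$, and $u,v\in Z$ satisfy
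\[
h_{t-1}<u<h_t<v<h_{t+1},
\]
then $W^H_e$ meets $[u,v)$ if and only if $\{h_0,\ldots,h_{t-1}\}$ is $e$-active.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z=\{b_0<a_0<b_1<a_1<\cdots\}$ and let $A=\{a_n:n\in\omega\}$. Define
\[
c(w)=n\bmod k\qquad\text{for }w\in[b_n,b_{n+1}),
\]
and let $c(w)=0$ for $w<b_0$.

Let $d:[\omega]^2\to\ell$ be stable. For each $i<k$, choose $j_i<\ell$ so that infinitely many $a\in A$ have $c(a)=i$ and $\lim_y d(a,y)=j_i$. Fix a $j$ for which $K=\{i<k:j_i=j\}$ has at least $k/\ell$ elements. Call a finite set $F\subseteq A$ \emph{good} if $d(x,y)=j$ for all $x<y$ in $F$, and $\lim_y d(x,y)=j$ for all $x\in F$. Then:
\begin{itemize}
\item[($*$)] if $F$ is good and $i\in K$, there is an $a\in A/F$ such that $c(a)=i$ and $F\cup\{a\}$ is good.
\end{itemize}
Indeed, any large enough $a\in A$ with $c(a)=i$ and $\lim_y d(a,y)=j$ will do.

\begin{highlight}{Construction}
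Assign the pairs $(e,i)\in\omega\times K$ to the stages $s\in\omega$, one to each, and let $E_0=\emptyset$. At the stage $s$ assigned to $(e,i)$, we are given a good set $E_s$. If $E_s$ is an initial segment of a good $e$-active set, let $F_s$ be such a set, and otherwise let $F_s=E_s$. Apply ($*$) to $F_s$ and $i$, and let $E_{s+1}=F_s\cup\{a\}$.
\end{highlight}

The set $H=\bigcup_s E_s=\{h_0<h_1<\cdots\}$ is infinite and all of its finite subsets are good, so it is homogeneous for $d$. Suppose $W^H_e$ is infinite, and let $i\in K$. It suffices to show that $W^H_e$ has an element of color $i$. We use Lemma~\ref{lem:key} twice.

First, for $t\geq 1$ let $u_t$ be the next element of $Z$ after $h_{t-1}$. Since $H\subseteq A$, we have $h_{t-1}<u_t<h_t<u_{t+1}<h_{t+1}$. The finite intervals $[u_t,u_{t+1})$ cover all but finitely many numbers, so $W^H_e$ meets infinitely many of them. By the lemma, $H$ has arbitrarily long $e$-active initial segments. These are good, so at the stage $s$ assigned to $(e,i)$, the set $F_s$ was chosen to be $e$-active.

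Second, write $F_s=\{h_0,\ldots,h_{t-1}\}$, and note that $t>e$. By construction, $h_t=a_n$ for some $n$ with $c(a_n)=i$. As $H\subseteq A$, we have $h_{t-1}<b_n<h_t<b_{n+1}<h_{t+1}$. By the lemma, $W^H_e$ meets $[b_n,b_{n+1})$, and every number in this interval has color~$i$.
\end{proof}

\section{Proof of Lemma \ref*{lem:key}}\label{sec:proof}

\subsection{The open Ramsey theorem}

This subsection is classical. The theorem is due to Galvin~\cite{Galvin}, and the proof is the combinatorial forcing argument of Nash-Williams~\cite{NW} and Galvin and Prikry~\cite{GP}. We isolate its fusion step, which we will use a second time.

\begin{lemma}\label{lem:fusion}
Let $P(E,X)$ be a property of a finite set $E$ and an infinite set $X$. Suppose that for each $E$, the property passes from $X$ to its infinite subsets, and every infinite set has an infinite subset $X$ satisfying $P(E,X)$. Then every infinite set $R$ has an infinite subset $Z$ such that $P(E,Z/E)$ holds for all finite $E\subseteq Z$.
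\end{lemma}

\begin{proof}
Let $R_0=R$. Given $z_0,\ldots,z_{n-1}$ and $R_n$, shrink $R_n$ finitely many times to get an infinite $X_n$ such that $P(E,X_n)$ holds for all $E\subseteq\{z_0,\ldots,z_{n-1}\}$. Let $z_n=\min X_n$ and $R_{n+1}=X_n\setminus\{z_n\}$. Finally, let $Z=\{z_n:n\in\omega\}$. If $E\subseteq Z$ is finite and $n$ is least with $E\subseteq\{z_0,\ldots,z_{n-1}\}$, then $Z/E\subseteq X_n$.
\end{proof}

A class $\Op\subseteq[\omega]^\omega$ is \emph{open} if each of its members has a finite initial segment $E$ such that every infinite set beginning with $E$ is in $\Op$. An infinite set $X$ \emph{decides} $\Op$ if $[X]^\omega$ is contained in $\Op$ or disjoint from it.

\begin{theorem}[Open Ramsey theorem]\label{thm:open}
If $\Op$ is open, then every infinite set has an infinite subset that decides $\Op$.
\end{theorem}

\begin{proof}
Say that an infinite set $X$ \emph{accepts} a finite set $E$ if $E\cup Y\in\Op$ for all $Y\in[X/E]^\omega$, and \emph{rejects} $E$ if no infinite subset of $X$ accepts $E$. Both notions depend only on $E$ and $X/E$. So by Lemma~\ref{lem:fusion}, the given set has an infinite subset $Z$ that accepts or rejects each finite $E\subseteq Z$. If $Z$ accepts $\emptyset$ then $[Z]^\omega\subseteq\Op$, so assume that $Z$ rejects $\emptyset$.

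If $Z$ rejects $E\subseteq Z$, then the set of $x\in Z/E$ for which $Z$ accepts $E\cup\{x\}$ is finite, for otherwise this set would accept $E$. We can therefore choose $y_0<y_1<\cdots$ in $Z$, one at a time, so that $Z$ rejects every subset of $\{y_0,\ldots,y_n\}$ for each $n$. No infinite subset of $\{y_n:n\in\omega\}$ is in $\Op$, since by openness $Z$ would accept one of its initial segments.
\end{proof}

\subsection{Proof of Lemma \ref*{lem:key}}

For each $e$ and each finite set $E$, let $\Op_{e,E}$ be the class of all $Y=\{y_0<y_1<\cdots\}$ such that
\[
W_e^{E\,\cup\,(Y\setminus\{y_0,\,y_2\})}\cap[y_0,y_2)\neq\emptyset.
\]
That is, $y_0$ and $y_2$ serve as endpoints and are withheld from the oracle. This class is open, because the enumeration of a number uses only a finite part of the oracle. By Theorem~\ref{thm:open}, used finitely many times for each $E$, Lemma~\ref{lem:fusion} applies to the property ``$X$ decides $\Op_{e,E}$ for all $e<|E|$''. Let $Z$ be the resulting set. Call a finite $E\subseteq Z$ \emph{$e$-active} if $e<|E|$ and $[Z/E]^\omega\subseteq\Op_{e,E}$.

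Now let $H$, $t$, $u$, and $v$ be as in Lemma~\ref{lem:key}, and put
\[
E=\{h_0,\ldots,h_{t-1}\},\qquad Y=\{u<h_t<v<h_{t+1}<h_{t+2}<\cdots\}.
\]
Since $H=E\cup(Y\setminus\{u,v\})$, the set $W^H_e$ meets $[u,v)$ if and only if $Y\in\Op_{e,E}$. Since $Y\subseteq Z/E$ and $Z/E$ decides $\Op_{e,E}$, this holds if and only if $E$ is $e$-active. \qed

\begin{remark}
The definition of $W^X_e$ was used only to see that $\Op_{e,E}$ is open. Silver~\cite{Silver} proved that Theorem~\ref{thm:open} holds for every analytic $\Op$, and hence for every coanalytic $\Op$. If we let $W^X_e$ be the set defined from $X$ by the $e$th formula in a list of all $\Sigma^1_1$ and $\Pi^1_1$ formulas, then each $\Op_{e,E}$ is analytic or coanalytic, and the proof goes through unchanged with Silver's theorem. Thus Theorem~\ref{thm:main} remains true with ``c.e.\ in $H$'' replaced by ``$\Sigma^1_1$ or $\Pi^1_1$ in $H$''. In particular, for $k>\ell$ one can arrange that no infinite homogeneous set for $c$ is even hyperarithmetical in $H$.
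\end{remark}

\end{document}
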